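\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The Wong--Zakai error for SHE]{The Wong--Zakai error for the Stochastic Heat Equation:\\ matching bounds for every mollifier}
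\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the renormalized heat equation on $\R$ with potential $\phi*\xi$, where $\xi$ is a spacetime white noise and $\phi$ is an arbitrary square integrable probability density. We show that the $L^n$ distance from its solution to that of the stochastic heat equation, with an explicit drift, is comparable to
\[
\Big(\int_0^1\phi\big(|t|^{1/2}+|x|>r\big)^2\,dr\Big)^{1/2}.
\]
The constants do not depend on $\phi$, and the initial condition may be any nonzero positive measure of sub-Gaussian growth. For a mollifier rescaled by $\e$, this characterizes when the error is of order $\e^{1/2}$, and in all such cases we find its limit law. The results carry over to the KPZ equation.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{s.intro}

Theorems of Wong--Zakai type \cite{WZ} describe the limit of an equation whose white noise has been smoothed. For the Stochastic Heat Equation (SHE) in one space dimension, such a theorem is due to Hairer and Pardoux \cite{HP} on the circle and to Hairer and Labb\'e \cite{HL} on the line. Gu and Tsai \cite{GT} gave a probabilistic proof of pointwise convergence in every $L^n(\Omega)$, for bounded continuous initial data and a smooth, compactly supported mollifier under parabolic scaling. Their theorem gives no rate. In this article we determine the size of the error, up to constants, for all mollifiers at once.

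Let $\xi$ be a spacetime white noise. For $z=(s,y)\in\R^2$ write $|z|=|s|^{1/2}+|y|$. Let $q(s,y)=q_s(y)$ be the standard heat kernel, extended by zero to $s\le0$, and let $q_s'=\partial_yq_s$. A \emph{mollifier} is any probability density $\phi\in L^2(\R^2)$. We assume no smoothness, symmetry, decay or scaling. Square integrability serves only to make $\xi_\phi=\phi*\xi$ a function. The covariance of this field is
\[
R(z)=\int_{\R^2}\phi(z+w)\phi(w)\,dw,
\]
a bounded continuous probability density with $R(-z)=R(z)$. With $B$ a standard Brownian motion, set
\begin{equation}\label{e.const}
\begin{gathered}
\bar Z=\int_0^\infty\!\!\int_\R R(s,y)\int_0^s q'_{s-a}(B(a)-y)\,da\,dy\,ds,\qquad \sigma^2=\E_B[\bar Z^2],\\
b=\int_{\R^2}y\,q(s,y)R(s,y)\,dy\,ds,\qquad c=\int_{\R^2}q(z)R(z)\,dz+\tfrac12\sigma^2 .
\end{gathered}
\end{equation}
These constants depend on $\phi$. They are finite (see Lemma~\ref{l.Z}), and $|b|\le1$. We compare the solutions of
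\begin{align}
\partial_tu_\phi&=\tfrac12\partial_{xx}u_\phi+u_\phi(\xi_\phi-c),\label{e.pde}\\
\partial_t\U&=\tfrac12\partial_{xx}\U-b\,\partial_x\U+\U\xi,\label{e.she}
\end{align}
on $t>0$, $x\in\R$. The common initial condition $u_0$ is a signed measure with
\[
\int e^{-ay^2}|u_0|(dy)<\infty\quad\text{for all }a>0 .
\]
This is the class of \cite{CD}; it contains bounded functions and Dirac masses. Equation \eqref{e.she} is understood in the mild It\^o sense. Equation \eqref{e.pde} is solved by the Feynman--Kac formula \eqref{e.fk}, which gives the classical solution in the setting of \cite{GT}. Finally, put
\[
T(r)=\int_{|z|>r}\phi(z)\,dz,\qquad \nu(\phi)=\Big(\int_0^1T(r)^2\,dr\Big)^{1/2},
\]
and write $\|\cdot\|_n$ for the $n$-th moment norm.

\begin{theorem}\label{t.main}
Fix $t>0$ and $n\ge1$.
\begin{enumerate}
\item[(a)] There are $C,\beta>0$, depending only on $t$ and $n$, such that for all $\phi$, $u_0$ and $x$,
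\[
\|u_\phi(t,x)-\U(t,x)\|_n\le C\,\nu(\phi)\int_\R e^{-\beta(x-y)^2}|u_0|(dy).
\]
\item[(b)] If $u_0$ is nonnegative and nonzero, there is $C=C(t,x,u_0)$ such that for all $\phi$,
\[
\|u_\phi(t,x)-\U(t,x)\|_n\ge C^{-1}\nu(\phi).
\]
\end{enumerate}
\end{theorem}

For nonnegative nonzero data, the theorem has the following consequences.
\begin{itemize}
\item Along a sequence of mollifiers, the error tends to zero if and only if the mollifiers tend weakly to the Dirac mass at the origin.
\item For $\phi_\e(s,y)=\e^{-3}\phi(s/\e^2,y/\e)$ we have $\nu(\phi_\e)^2=\e\int_0^{1/\e}T^2\,dr$. The error is therefore never $o(\e^{1/2})$, and it is $O(\e^{1/2})$ exactly when $T\in L^2(0,\infty)$.
\item If $T(r)\asymp r^{-a}$ at infinity, the error for $\phi_\e$ is of order $\e^a$ when $a<\frac12$, of order $(\e\log\frac1\e)^{1/2}$ when $a=\frac12$, and of order $\e^{1/2}$ when $a>\frac12$.
\item For $(\delta\e)^{-1}\phi(s/\delta,y/\e)$ with $\phi$ compactly supported, the error is of order $\delta^{1/4}+\e^{1/2}$, whatever the relation between $\delta,\e\in(0,1]$.
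\end{itemize}

Whenever the rate is $\e^{1/2}$, we can identify the error itself. Note that $b$ and $\sigma$ are the same for all $\phi_\e$. Hence $\U$ does not depend on $\e$, and the renormalization constant for $\phi_\e$ is $\e^{-1}\int qR+\frac12\sigma^2$, as in \cite{GT}. Let $\hat\phi(\omega,\eta)$ be the spacetime Fourier transform of $\phi$, and define
\[
\kappa_0^2=\frac1{4\pi^2}\int_{\R^2}\frac{|1-\hat\phi|^2}{\omega^2+\eta^4/4}\,d\omega\,d\eta,\qquad
\kappa_1^2=\frac1{8\pi^2}\int_{\R^2}\frac{(1-|\hat\phi|^2)^2\,\eta^4}{(\omega^2+\eta^4/4)^2}\,d\omega\,d\eta .
\]
Let $D$ be the Malliavin derivative with respect to $\xi$, and let $\U^y$ solve \eqref{e.she} with initial condition $\delta_y$.

\begin{theorem}\label{t.clt}
Suppose $T\in L^2(0,\infty)$, and fix $t>0$, $x\in\R$. Then $\kappa_0,\kappa_1\in(0,\infty)$. As $\e\to0$, jointly with $\xi$,
\[
\e^{-1/2}\big(u_{\phi_\e}(t,x)-\U(t,x)\big)\Longrightarrow\sqrt\Sigma\,\N,
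\]
where $\N$ is a standard Gaussian variable independent of $\xi$, and
\[
\Sigma=\kappa_1^2\|D\U(t,x)\|^2_{L^2(\R^2)}+\kappa_0^2\,\U(t,x)^2+\kappa_0^2\sum_{y}u_0(\{y\})^2\,\U^y(t,x)^2 .
\]
All moments and absolute moments converge as well.
\end{theorem}

Taking logarithms gives the same information for the KPZ equation on the line, including the narrow wedge initial condition.

\begin{corollary}\label{c.kpz}
Let $u_0$ be nonnegative and nonzero, and fix $t>0$, $x\in\R$, $n\ge1$. There are $C,\nu_0>0$ such that every mollifier with $\nu(\phi)\le\nu_0$ satisfies
\[
C^{-1}\nu(\phi)\le\|\log u_\phi(t,x)-\log\U(t,x)\|_n\le C\nu(\phi).
\]
In the setting of Theorem~\ref{t.clt}, $\e^{-1/2}(\log u_{\phi_\e}(t,x)-\log\U(t,x))$ converges to $\sqrt\Sigma\,\N/\U(t,x)$, in law and in all moments.
\end{corollary}

The closest earlier work is that of Gerencs\'er, Hsu and Steele \cite{GHS}, who discovered the exponent $\frac12$. They consider the KPZ equation on the circle, with H\"older initial data and a smooth, symmetric, compactly supported mollifier. Using regularity structures, they prove that the error divided by $\e^{1/2}$ is bounded in probability in a H\"older space of negative index. They also prove that it converges in law to the solution of a linear equation driven by a new, independent noise. The emergence of such a noise had been seen in \cite{Hai,GTo}.

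Our bounds hold on the whole line, at a point, in every moment, and for measure-valued data. They are also two-sided and non-asymptotic, and they cover all mollifiers, including those for which the exponent is not $\frac12$. In $\Sigma$, the first term reflects the new noise. The other two come from the noise within distance $O(\e)$ of $(t,x)$ and of the atoms of $u_0$. On the other hand, we do not prove convergence in a space of functions or distributions, and our method needs the linear equation and Gaussian noise. Convergence without a rate is known for non-Gaussian noise \cite{CS,HS,Par}, and for mollifiers that are much narrower in time than in space \cite{Ger}.

\begin{remark}\label{r.drift}
The drift vanishes if $R$ is even in the space variable. The theorem of \cite{GT} is stated without a drift for every nonnegative $\phi\in C_c^\infty$, but its proof uses this evenness, and the drift cannot be omitted in general. For instance, take $\phi(s,y)=\phi_1(s)\phi_2(y-s)$ with $\phi_2$ even and nonincreasing on $[0,\infty)$. Then $R(s,y)\ge R(s,-y)$ for $s,y>0$, with strict inequality somewhere, so $b>0$. By Theorem~\ref{t.main}, $\E[u_{\phi_\e}(t,x)]\to(q_t*u_0)(x-bt)$. Drifts of this kind were found by Hairer and Shen \cite{HS} and explained through Girsanov's theorem by Parekh \cite{Par}.
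\end{remark}

\subsection*{Outline and conventions}
From \cite{GT} we take the Feynman--Kac description of the chaos coefficients and the martingale representation of the self-interaction of the Brownian path. It is remarked there that a direct proof of convergence of the coefficients would call for a local version of the invariance principle. Section~\ref{s.BM} proves a local limit theorem of this kind, with an error bound that is uniform in $\phi$. It allows us to replace $u_\phi$ by a series with explicit coefficients. Section~\ref{s.proof} proves Theorem~\ref{t.main}, Section~\ref{s.clt} proves Theorem~\ref{t.clt}, and Appendix~\ref{s.kpz} proves Corollary~\ref{c.kpz}.

The point $(t,x)$ is fixed throughout. Positive constants $C,\beta$ may change from line to line. Unless stated otherwise, they depend only on $t$ and on the exponents under consideration, and never on $\phi$. We write $\|\cdot\|$ for the norm of $L^2(\R^{2k})$, and set $\tau_zf=f(\cdot-z)$ and $\check f(z)=f(-z)$. Standard facts about Wiener chaos can be found in \cite{Nua}.

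\section{Feynman--Kac formula and Brownian functionals}\label{s.BM}

It is convenient to run time backwards. We replace $\xi$ by the white noise $\xi((t,x)-\cdot)$, and let $\mu$ be the image of $u_0$ under $y\mapsto x-y$. We abbreviate $u=u_\phi(t,x)$, $\U=\U(t,x)$ and $\nu=\nu(\phi)$. Let $\E^y$ be the expectation for a Brownian bridge $B$ from $(0,0)$ to $(t,y)$. The Feynman--Kac formula reads
\begin{equation}\label{e.fk}
u=\int\mu(dy)\,q_t(y)\,\E^y\big[e^{\xi(\Psi)-ct}\big],\qquad \Psi(w)=\int_0^t\phi\big(w-(s,B(s))\big)\,ds .
\end{equation}
The self-interaction
\[
H=\tfrac12\|\Psi\|^2=\int_0^t\int_0^{t-s}R\big(s,B(v+s)-B(v)\big)\,dv\,ds
\]
is, for each $\phi$, a bounded continuous function of the path.

Let $I_k$ be the multiple Wiener--It\^o integral over $(\R^2)^k$. We have $\|I_k(f)\|_2^2=k!\|\Sym f\|^2$, and this equals $\|f\|^2$ if $f$ is supported on increasing times. Set $p(s,y)=q(s,y-bs)$. For $w_j=(s_j,y_j)$ with $0<s_1<\dots<s_k<t$, let $\gamma^y_{\mathbf s}$ be the density of $(B(s_j))_{j\le k}$ under $\E^y$. With $w_0=0$ and $w_{k+1}=(t,y)$, define
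\begin{align*}
F^y_k(w_1,\dots,w_k)&=\prod_{j=0}^kp(w_{j+1}-w_j)=p(t,y)\,\gamma^y_{\mathbf s}(y_1,\dots,y_k),\\
G^y_k(w_1,\dots,w_k)&=q_t(y)\,\gamma^y_{\mathbf s}(y_1,\dots,y_k)\,\E^y\big[e^{H-ct}\,\big|\,B(s_j)=y_j,\ j\le k\big].
\end{align*}
Both kernels are zero for other times. Let $F_k$ and $G_k$ be their integrals against $\mu(dy)$. Inserting $e^{\xi(\Psi)}=e^H\sum_kI_k(\Psi^{\otimes k})/k!$ in \eqref{e.fk} gives the first of the expansions
\begin{equation}\label{e.chaos}
u=\sum_{k\ge0}I_k(\phi^{\otimes k}*G_k),\qquad \U=\sum_{k\ge0}I_k(F_k),\qquad \tilde u:=\sum_{k\ge0}I_k(\phi^{\otimes k}*F_k).
\end{equation}
The second is the usual expansion of the SHE. The third defines the Skorohod solution of \eqref{e.she} with noise $\xi_\phi$; compare \cite{HN}.

This section bounds $u-\tilde u$ in terms of
\begin{equation}\label{e.theta}
\vartheta:=\int(|s|\wedge1)^{3/8}\phi(s,y)\,ds\,dy\le\frac34\int_0^1r^{-1/4}T(r)\,dr\le C\nu .
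\end{equation}
By subadditivity, $\int(|s|\wedge1)^{3/8}R(s,y)\,ds\,dy\le2\vartheta$. From here until Proposition~\ref{p.llt} has been proved, $\E_B$ and $\|\cdot\|_n$ refer to Wiener measure, and $(\fil_r)$ is the filtration of $B$.

\subsection{Exponential moments}
Let $X=H-\E_B[H]$. Since $\E_B[H]=\int(t-s)_+\,qR$ and $q_s\le s^{-1/2}$, we have
\begin{equation}\label{e.mean}
\Big|\E_B[H]-t\int qR\Big|\le C\vartheta .
\end{equation}

\begin{proposition}\label{p.exp}
For each $\lambda\in\R$, $\E_B[e^{\lambda X}]\le C(\lambda,t)$.
\end{proposition}

\begin{proof}
Write $R(s,y)=m(s)f_s(y)$, where $f_s$ is a probability density for almost every $s$. Then $X=\int_0^tm(s)X^{(s)}ds$, where $X^{(s)}$ is the centered version of $\int_0^{t-s}f_s(B(v+s)-B(v))\,dv$. Because $\int m\le1$, Jensen's inequality reduces the claim to a bound on $\E_B[e^{\lambda X^{(s)}}]$ that is uniform in $s\in(0,t)$.

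Let $\Lambda_i$ be the integral of $f_s(B(v+s)-B(v))$ over $v\in[is,(i+1)s]\cap[0,t-s]$. If $v'<v\le v'+s$, then given $\fil_{v'+s}$ the increment $B(v+s)-B(v)$ is Gaussian with variance $v-v'$. So the conditional mean of $f_s(B(v+s)-B(v))$ is at most $(2\pi(v-v'))^{-1/2}$. Its unconditional mean is at most $(2\pi s)^{-1/2}$. Successive conditioning gives, with $v_0=0$,
\[
\E_B[\Lambda_i^l]\le l!\int_{0<v_1<\dots<v_l<s}\prod_{j=1}^l\frac{dv_j}{\sqrt{2\pi(v_j-v_{j-1})}}=\frac{l!\,(s/2)^{l/2}}{\Gamma(l/2+1)} .
\]
Expanding the exponential, we obtain $\E_B[e^{2\lambda(\Lambda_i-\E_B\Lambda_i)}]\le1+Cs$. There are at most $t/s$ nontrivial blocks. Those with even index are independent, and so are those with odd index. By Cauchy--Schwarz, $\E_B[e^{\lambda X^{(s)}}]\le(1+Cs)^{t/s}\le C$.
\end{proof}

\subsection{A local limit theorem}
For $z=(s,y)$ with $s>0$, and $r\in[0,t]$, set
\[
Z^z_r=\int_{[r-s,r]\cap[0,t-s]}q'_{v+s-r}\big(B(r)-B(v)-y\big)\,dv,\qquad \bar Z^z=\int_0^sq'_{s-a}(B(a)-y)\,da .
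\]
Let $Z_r=\int_{s>0}R(z)Z_r^z\,dz$, and note that $\bar Z=\int_{s>0}R(z)\bar Z^z\,dz$.

\begin{lemma}\label{l.Z}
We have $X=\int_0^tZ_r\,dB(r)$ and $\E_B[\bar Z]=b$. For every $n\ge1$,
\[
\|Z^z_r\|_n+\|\bar Z^z\|_n\le C(n).
\]
If $z,z'$ have time coordinates at most $s$ and $s\le r\le t-s$, then $(Z_r^z,Z_r^{z'})$ is independent of $\fil_{r-s}$ and has the law of $(\bar Z^z,\bar Z^{z'})$.
\end{lemma}

\begin{proof}
For bounded continuous $f$, It\^o's formula gives
\[
f(B(v+s)-B(v))-\E_B[f(B(s))]=\int_v^{v+s}(q'_{v+s-r}*f)(B(r)-B(v))\,dB(r).
\]
Take $f=R(s,\cdot)$ and integrate in $v$ and $s$. The stochastic Fubini theorem yields the formula for $X$. Next,
\[
\|q'_{s-a}(B(a)-y)\|_n\le\Big(a^{-1/2}\int_\R|q'_{s-a}|^n\Big)^{1/n}\le C(n)\,a^{-\frac1{2n}}(s-a)^{-1+\frac1{2n}} .
\]
The integral of the right side over $a\in(0,s)$ is finite and independent of $s$, which proves the moment bounds. Also $\E_B[\bar Z^z]=s\,q_s'(-y)=y\,q_s(y)$. The last assertion follows from the substitution $v=r-a$, since $a\mapsto B(r)-B(r-a)$ is a Brownian motion.
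\end{proof}

Define $N_r=\exp(\int_0^rZ\,dB-\frac12\sigma^2r)$. The stochastic integral equals $\E_B[X|\fil_r]$. Proposition~\ref{p.exp} with conditional Jensen, and Lemma~\ref{l.Z} with the Burkholder--Davis--Gundy (BDG) inequality, give for every $n$
\begin{equation}\label{e.N}
\|N_r\|_n\le C,\qquad\|N_r-N_{r'}\|_n\le C|r-r'|^{1/2}.
\end{equation}

\begin{proposition}\label{p.llt}
Let $k\ge0$, $0<s_1<\dots<s_k<t$ and $y\in\R$. The random variable
\[
\mathcal E=\E^y\big[q_t(y)e^{H-ct}-p(t,y)\,\big|\,B(s_1),\dots,B(s_k)\big]
\]
satisfies $\E^y[\mathcal E^4]^{1/4}\le C(k+1)\,\vartheta\,p(t,y)^{3/4}$.
\end{proposition}

\begin{proof}
Let $\Et$ be the expectation under which $B$ has drift $b$, and put $\|W\|_*=\Et[|W|^{4/3}]^{3/4}$. Since $|b|\le1$, Girsanov's formula and H\"older's inequality give
\begin{equation}\label{e.holder}
\E_B|W'W|\le C\|W'\|_8\|W\|_*
\end{equation}
for $\fil_t$-measurable $W,W'$. Take $g\in C_c^\infty(\R^k)$, with $g=1$ if $k=0$, and a probability density $\psi\in C_c^\infty(\R)$. Abbreviate $g=g(B(s_1),\dots,B(s_k))$ and $\psi=\psi(B(t))$, and set
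\[
M_r=\Et[g\psi\,|\,\fil_r],\qquad A=\Et\big[|g|^{4/3}\psi\big]^{3/4}.
\]
We will prove that
\begin{equation}\label{e.goal}
\big|\E_B[e^{H-ct}g\psi]-\Et[g\psi]\big|\le C(k+1)\vartheta A .
\end{equation}
As $\psi\to\delta_y$, the left side tends to $|\E^y[g\,\mathcal E]|$, and $A$ tends to $p(t,y)^{3/4}\E^y[|g|^{4/3}]^{3/4}$. The proposition then follows by duality.

\medskip\noindent\emph{Step 1: bounds on $M$.}
Put $s_0=0$ and $s_{k+1}=t$. For $r\in(s_j,s_{j+1})$, $M_r$ is a smooth function of $B(s_1),\dots,B(s_j)$ and $B(r)$. Let $M^{(i)}_r$ be its $i$-th derivative in the last variable, so that $M^{(0)}=M$. These processes are bounded, and on $(s_j,s_{j+1})$ they satisfy
\[
dM^{(i)}_r=M_r^{(i+1)}(dB(r)-b\,dr).
\]
We have $\Et[\psi|\fil_r]\le(t-r)^{-1/2}$. The conditional H\"older inequality therefore gives
\[
|M_r|^{4/3}\le(t-r)^{-1/6}\,\Et\big[|g|^{4/3}\psi\,\big|\,\fil_r\big],\qquad\text{so}\qquad\|M_r\|_*\le A(t-r)^{-1/8}.
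\]
Let $a=s_{j+1}-r$. Write $M_r=\Et[M_{r+a/2}|\fil_r]$ and differentiate the Gaussian transition density. This gives $M^{(i)}_r=(a/2)^{-i/2}\,\Et[h_iM_{r+a/2}|\fil_r]$, where $h_i$ is a Hermite polynomial of a standard Gaussian variable independent of $\fil_r$. Another use of conditional H\"older yields
\begin{equation}\label{e.M}
\|M^{(i)}_r\|_*\le CA\,a^{-i/2-1/8},\qquad i=0,1,2 .
\end{equation}
If $s_j<r-s<r$ and $i\le1$, then BDG and Doob's inequality under $\Et$ give
\begin{equation}\label{e.dM}
\|M^{(i)}_r-M^{(i)}_{r-s}\|_*\le C\sqrt s\,\Big\|\sup_{[r-s,r]}|M^{(i+1)}|\Big\|_*\le C\sqrt s\,\|M_r^{(i+1)}\|_*\le CA\sqrt s\,a^{-9/8}.
\end{equation}

\noindent\emph{Step 2: decorrelation.}
Since $dN_r=N_rZ_r\,dB(r)+\frac12N_r(Z_r^2-\sigma^2)\,dr$, It\^o's formula gives
\begin{equation}\label{e.ito}
\E_B[N_tM_t]-M_0=\int_0^t\E_B\Big[N_r(Z_r-b)M_r^{(1)}+\tfrac12N_r(Z_r^2-\sigma^2)M_r\Big]dr .
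\end{equation}
Integrating over positive time coordinates, we have
\[
Z_r-b=\int R(z)\big(Z^z_r-\E_B\bar Z^z\big)dz,\qquad
Z_r^2-\sigma^2=\iint R(z)R(z')\big(Z^z_rZ^{z'}_r-\E_B[\bar Z^z\bar Z^{z'}]\big)dz\,dz' .
\]
Let $\Xi_r$ be either expression in parentheses. Let $s$ be the time coordinate of $z$ in the first case, and the larger of the two time coordinates in the second. By Lemma~\ref{l.Z}, $\|\Xi_r\|_{16}\le C$. Moreover, for $s\le r\le t-s$, $\Xi_r$ is centered and independent of $\fil_{r-s}$. We claim that for $i=0,1$,
\begin{equation}\label{e.claim}
\int_{s_j}^{s_{j+1}}\big|\E_B[\Xi_rN_rM^{(i)}_r]\big|\,dr\le CA\,(s\wedge1)^{3/8}.
\end{equation}
By \eqref{e.N}, \eqref{e.holder} and \eqref{e.M}, the integrand is at most $CAa^{-5/8}$. The times $r$ within distance $s$ of an endpoint thus contribute at most $CA(s\wedge t)^{3/8}$. Other times exist only if $s<t$, and for them $\E_B[\Xi_rN_{r-s}M^{(i)}_{r-s}]=0$. After subtracting this term, \eqref{e.N}, \eqref{e.holder}, \eqref{e.M} and \eqref{e.dM} bound the integrand by $CA\sqrt s\,a^{-9/8}$. The integral of this over $a>s$ is $CAs^{3/8}$, which proves \eqref{e.claim}.

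Summing \eqref{e.claim} over $j$ and integrating against $R$, we find that \eqref{e.ito} is at most $C(k+1)\vartheta A$ in absolute value. By \eqref{e.mean}, $e^{H-ct}/N_t$ is a deterministic number within $C\vartheta$ of $1$. Since $|M_0|\le CA$ and $\vartheta\le1$, we obtain \eqref{e.goal}.
\end{proof}

From now on, $a_k$ stands for any quantity of the form
\[
a_k=C^{k+1}(k!)^{-1/4}\int e^{-\beta y^2}|\mu|(dy).
\]

\begin{corollary}\label{c.kernel}
For $k\ge0$ we have $\|F_k\|\le a_k$ and $\|G_k-F_k\|\le\vartheta a_k$. For $s\in(0,t)$,
\begin{equation}\label{e.first}
\int_\R|y|\,|F_1(s,y)|\,dy\le a_1,\qquad\int_\R|y|\,|G_1-F_1|(s,y)\,dy\le\vartheta a_1 .
\end{equation}
\end{corollary}

\begin{proof}
By Minkowski's inequality we may take $\mu=\delta_{y'}$. Then $G_k-F_k=\gamma^{y'}_{\mathbf s}\mathcal E$, where $\mathcal E$ is viewed as a function of $(y_1,\dots,y_k)$. Also $\gamma^{y'}_{\mathbf s}\le\sqrt t\prod_{j=0}^k(s_{j+1}-s_j)^{-1/2}$. Hence
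\[
\|G_k-F_k\|^2\le\int_{0<s_1<\dots<s_k<t}\E^{y'}[\mathcal E^2]\,\sqrt t\prod_{j=0}^k(s_{j+1}-s_j)^{-1/2}\,d\mathbf s\le\frac{C^{k+1}\vartheta^2p(t,y')^{3/2}}{\Gamma((k+1)/2)}\le\vartheta^2a_k^2 .
\]
The second integral in \eqref{e.first} equals $\E^{y'}|B(s)\mathcal E|$, which is at most $C\vartheta(1+|y'|)p(t,y')^{3/4}$. For the bounds on $F_k$, replace $\mathcal E$ by $p(t,y')$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

For a frequency $\zeta=(\omega,\eta)$, let $\ell=\ell(\zeta)=(|\omega|^{1/2}+|\eta|)^{-1}$ be the corresponding length scale. If $|z|\le\ell$, then $|\zeta\cdot z|\le|z|/\ell$. Consequently
\begin{equation}\label{e.hat}
|1-\hat\phi(\zeta)|\le2\int\min(1,|z|/\ell)\,\phi(z)\,dz=2\bar T(\ell),\qquad\bar T(r):=\frac1r\int_0^rT .
\end{equation}
The function $\bar T$ is nonincreasing. Hardy's inequality states that $\int_0^r\bar T^2\le4\int_0^rT^2$ for $0<r\le\infty$. We fix $r_0=\frac14\min(1,\sqrt t)$.

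\subsection{The upper bound}
Let $f_k=\sqrt{k!}\,\Sym F_k$, so that $\|f_k\|=\|F_k\|\le a_k$. Write $\tau^{(j)}_z$ for translation in the $j$-th spacetime variable.

\begin{lemma}\label{l.reg}
For $k\ge1$ and $z\in\R^2$, $\|(\tau_z^{(1)}-1)f_k\|\le a_k|z|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $\mu=\delta_y$ and $|z|\le r_0$. Put $p_z=(\tau_z-1)p$. For $w=(s,y')\ne0$ with $s\le3t$, the Gaussian bounds on the heat kernel give
\[
|w|\,|p(w)|+|w|^2|\partial_{y'}p(w)|+|w|^3|\partial_sp(w)|\le Ce^{-2\beta y'^2}.
\]
So $|p_z(w)|\le C|z||w|^{-2}e^{-\beta y'^2}$ when $|w|\ge2|z|$ and $s\le2t$, while $\int_{|w|\le2|z|}p_z^2\le C|z|$. As the ball $\{|w|\le r\}$ has area $Cr^3$, it follows that
\begin{equation}\label{e.pz}
\int_{s\le2t}e^{\beta y'^2}p_z(w)^2\,dw+\sup_{t/4\le s\le2t}e^{\beta y'^2}p_z(w)^2\le C|z| .
\end{equation}
The spacetime convolution powers of $p^2$ are
\[
(p^2)^{*k}(s,y')=2^{-k}\,\Gamma(k/2)^{-1}s^{k/2-1}q_{s/2}(y'-bs).
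\]
For small $\beta$, the function $e^{\beta y'^2}(p^2)^{*k}$ is therefore bounded by $C^k/\Gamma(k/2)$ on $\{t/2\le s\le2t\}$, and its integral over $\{s\le2t\}$ obeys the same bound.

The variable $w_j$ appears in two factors of $F_k$. Translating them one at a time gives
\[
\|(\tau^{(j)}_z-1)F_k\|^2\le2\big(p_z^2*(p^2)^{*k}\big)\big((t,y)+z\big)+2\big(p_{-z}^2*(p^2)^{*k}\big)(t,y).
\]
Split each convolution according to whether the argument of $p_{\pm z}$ has time below or above $t/4$. In the first region use the integral bound in \eqref{e.pz} and the pointwise bound on $(p^2)^{*k}$. In the second use the other two bounds. Since $e^{-\beta y'^2-\beta(y-y')^2}\le e^{-\beta y^2/2}$, the result is at most $a_k^2|z|$.

It remains to symmetrize. The function $k!\,(\tau^{(1)}_z-1)\Sym F_k$ is a sum over $j$ of $(k-1)!$ rearrangements of $(\tau_z^{(j)}-1)F_k$. For fixed $j$ these have disjoint supports, because the $k-1$ untranslated variables remain ordered in time. Hence $\|(\tau_z^{(1)}-1)f_k\|\le k^{-1/2}\sum_j\|(\tau^{(j)}_z-1)F_k\|$.
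\end{proof}

Let $\rho_k$ be the spectral measure of $f_k$ in its first variable. It has mass $\|f_k\|^2$, and
\[
\|(\tau_z^{(1)}-1)f_k\|^2=2\int(1-\cos\zeta\cdot z)\,\rho_k(d\zeta).
\]
The average of $1-\cos\zeta\cdot z$ over $z\in[-r^2,r^2]\times[-r,r]$ is at least $C^{-1}$ when $\ell\le r$. Lemma~\ref{l.reg} thus gives
\begin{equation}\label{e.rho}
\rho_k(\ell\le r)\le a_k^2\,r,\qquad r>0 .
\end{equation}
By \eqref{e.hat}, \eqref{e.rho}, the monotonicity of $\bar T$ and Hardy's inequality,
\[
\int|1-\hat\phi|^2\,d\rho_k\le a_k^2\Big(\int_0^1\bar T(r)^2\,dr+\bar T(1)^2\Big)\le a_k^2\nu^2 .
\]
Convolution with $\phi$ is a contraction in each variable, and $f_k$ is symmetric. Telescoping over the $k$ variables, we get
\begin{equation}\label{e.wick}
\|I_k(\phi^{\otimes k}*F_k-F_k)\|_2=\|\phi^{\otimes k}*f_k-f_k\|\le k\Big(\int|1-\hat\phi|^2\,d\rho_k\Big)^{1/2}\le\nu a_k .
\end{equation}
The same contraction property and Corollary~\ref{c.kernel} give $\|I_k(\phi^{\otimes k}*(G_k-F_k))\|_2\le\vartheta a_k$.

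By hypercontractivity, $\|I_k(f)\|_n\le(n-1)^{k/2}\|I_k(f)\|_2$ for $n\ge2$. The factor $(k!)^{-1/4}$ in $a_k$ allows us to sum over $k$ in \eqref{e.chaos}, and we obtain
\begin{equation}\label{e.two}
\|u-\tilde u\|_n\le C\vartheta\int e^{-\beta y^2}|\mu|(dy),\qquad\|\tilde u-\U\|_n\le C\nu\int e^{-\beta y^2}|\mu|(dy).
\end{equation}
In view of \eqref{e.theta}, this proves Theorem~\ref{t.main}(a). We note that the second bound in \eqref{e.two} holds for any $|b|\le1$, whether or not $b$ is related to $\phi$.

\subsection{The lower bound}
Now $\mu$ is nonnegative and nonzero, and constants may depend on it. Put $\err=\|u-\U\|_2$. It suffices to prove $\nu\le C\err$. Indeed, the case $n<2$ then follows from $\err\le\|u-\U\|_1^{1/3}\|u-\U\|_4^{2/3}$ and the upper bound. By orthogonality of the chaoses,
\begin{equation}\label{e.01}
|G_0-F_0|\le\err,\qquad\|\phi*G_1-F_1\|\le\err .
\end{equation}

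\begin{lemma}\label{l.low1}
We have $\nu\le C\|\phi*F_1-F_1\|$.
\end{lemma}

\begin{proof}
The function $F_1$ vanishes for $s\le0$. For $0<s\le t/2$ it is the product of $p(s,y)$ and $\int p(t-s,y'-y)\mu(dy')$. The latter is at least $C^{-1}$ for $|y|\le1$, and at most $Ce^{y^2/4t}$ everywhere. Since $p(s,y)\le Cs^{-1/2}e^{-y^2/4s}$, we get
\begin{equation}\label{e.F1}
C^{-1}s^{-1/2}\ind_{\{|y|\le\sqrt s\}}\le F_1(s,y)\le Cs^{-1/2}e^{-y^2/8s},\qquad0<s\le r_0^2 .
\end{equation}
Let $r\le r_0$, $z_r=(r^2,0)$ and $Q=(0,r^2)\times(-r,r)$. We claim that, for a large constant $K\ge1/r_0$,
\begin{equation}\label{e.second}
\|(1-\tau_z)(1-\tau_{z_r})F_1\|^2\ge C^{-1}r\qquad\text{whenever }|z|\ge Kr .
\end{equation}
The left side is even in $z=(s,y)$, so assume $s\ge0$. On $Q$, the function inside the norm then equals $F_1-\tau_zF_1$. By \eqref{e.F1}, $\int_QF_1^2\ge C^{-1}r$. If $s\ge r^2$, then $\tau_zF_1$ vanishes on $Q$. Otherwise $|y|\ge(K-1)r$, and
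\[
\int_Q(\tau_zF_1)^2\le C\int_0^{r^2}\int_{|y'|\ge(K-2)r}\frac{e^{-y'^2/4s'}}{s'}\,dy'\,ds' .
\]
This is $r$ times a number that tends to zero as $K\to\infty$, and \eqref{e.second} follows.

The left side of \eqref{e.second} is $4\int(1-\cos\zeta\cdot z)(1-\cos\omega r^2)\,d\rho_1$. Integrate it against $\phi(z)\,dz$. With $\theta_r=\min(1,r^2/\ell^2)$, we obtain
\[
r\,T(Kr)\le C\int|1-\hat\phi|\,\theta_r\,d\rho_1 .
\]
The function $\theta_r\ell^{-1/2}$ decreases in $\ell$, so \eqref{e.rho} gives $\int\theta_r\ell^{-1/2}d\rho_1\le Cr^{1/2}$. By Cauchy--Schwarz,
\[
T(Kr)^2\le Cr^{-3/2}\int|1-\hat\phi|^2\,\theta_r\,\ell^{1/2}\,d\rho_1 .
\]
Integrate over $r\in(0,r_0)$ and use $\int_0^\infty r^{-3/2}\theta_r\,dr=C\ell^{-1/2}$. This gives
\[
K^{-1}\nu^2\le C\int|1-\hat\phi|^2d\rho_1=C\|\phi*F_1-F_1\|^2 .\qedhere
\]
\end{proof}

Lemma~\ref{l.low1}, \eqref{e.01} and Corollary~\ref{c.kernel} show that
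\begin{equation}\label{e.low}
\nu\le C(\err+\vartheta).
\end{equation}
This is not yet enough, since $\vartheta$ is comparable to $\nu$ when $\phi$ has heavy tails in time. In that case the error is detected in another way: convolution with $\phi$ moves mass out of the time interval $(0,t)$.

\begin{lemma}\label{l.low2}
Let $\vartheta_1=\int(|s|\wedge1)\phi(s,y)\,ds\,dy$. For all $L\ge C$ we have $\vartheta_1\le C(\sqrt L\,\err+\nu/L)$.
\end{lemma}

\begin{proof}
Let $\chi(y)=\min(1,(2-|y|/L)_+)$ and $\psi(s,y)=\ind_{(0,t)}(s)\chi(y)$, and put $\psi^\phi=\check\phi*\psi$. Then
\begin{equation}\label{e.pair}
\langle F_1,\psi-\psi^\phi\rangle=\langle G_1-F_1,\psi^\phi\rangle-\langle\phi*G_1-F_1,\psi\rangle .
\end{equation}
The last term is at most $C\sqrt L\,\err$ in absolute value. For $s\in(0,t)$ we have $\int(G_1-F_1)(s,y)\,dy=G_0-F_0$. Also $0\le\psi^\phi\le1$ and $|\psi^\phi(s,y)-\psi^\phi(s,0)|\le|y|/L$. By \eqref{e.first} and \eqref{e.01}, the first term on the right of \eqref{e.pair} is at most $t\,\err+C\vartheta/L$ in absolute value.

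For the left side, take $w=(s,y)$ with $s\in(0,t)$, and $z=(s',y')$. Then
\[
\psi(w)-\psi(w+z)\ge\ind_{\{s+s'\notin(0,t)\}}\chi(y)-\ind_{\{|y|>L\}}(|y'|\wedge1).
\]
We have $F_1\ge0$ and $\int F_1(s,y)\,dy=F_0\ge C^{-1}$, while $\int_{|y|>L}F_1(s,y)\,dy\le C/L$ by \eqref{e.first}. The set of $s\in(0,t)$ with $s+s'\notin(0,t)$ has measure $|s'|\wedge t$. Finally, $\int(|y'|\wedge1)\phi(z)\,dz\le\int_0^1T\le\nu$. For large $L$, the left side of \eqref{e.pair} is therefore at least $C^{-1}\vartheta_1-C\nu/L$. Together with \eqref{e.theta}, this proves the lemma.
\end{proof}

Write $\vartheta=\frac34\int_0^1r^{-1/4}\phi(|s|>r^2)\,dr$ and split the integral at $\delta\in(0,1)$. Cauchy--Schwarz on $(0,\delta)$ and Markov's inequality on $(\delta,1)$ give $\vartheta\le C\delta^{1/4}\nu+\delta^{-2}\vartheta_1$. With \eqref{e.low} and Lemma~\ref{l.low2},
\[
\nu\le C\err+C\delta^{1/4}\nu+C\delta^{-2}\big(\sqrt L\,\err+\nu/L\big).
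\]
Choose $\delta$ small and then $L$ large, and absorb the terms containing $\nu$. This proves Theorem~\ref{t.main}(b).\qed

\section{Proof of Theorem~\ref{t.clt}}\label{s.clt}

In this section $\phi$ is fixed, $T\in L^2(0,\infty)$, and constants may depend on $\phi$. We have $\nu(\phi_\e)\le C\e^{1/2}$. The functions $\e^{-1/2}T(\cdot/\e)$ tend weakly to zero in $L^2(0,1)$, so
\begin{equation}\label{e.small}
\vartheta(\phi_\e)+\int(|z|\wedge1)\phi_\e(z)\,dz\le C\int_0^1r^{-1/4}T(r/\e)\,dr=o(\e^{1/2}).
\end{equation}
By \eqref{e.two} we may replace $u$ by $\tilde u$. It remains to study $\sum_{k\ge1}I_k(v_{k,\e})$, where
\[
v_{k,\e}=\e^{-1/2}(\phi_\e^{\otimes k}*F_k-F_k).
\]
By \eqref{e.wick}, $\|I_k(v_{k,\e})\|_2\le Ca_k$ uniformly in $\e$. It is therefore enough to find the joint limit of finitely many terms. By the same bound and truncation, we may assume that $\mu$ is finite.

We have $\hat q=(i\omega+\eta^2/2)^{-1}$, so $|\hat q|\le C\ell^2$. The image of $\ell^4d\zeta$ under $\ell$ is a multiple of Lebesgue measure on $(0,\infty)$. By \eqref{e.hat} and Hardy's inequality, $(\hat\phi-1)\hat q\in L^2$. Since $\hat R=|\hat\phi|^2$, for each $\psi\in\{\phi,\check\phi,R\}$ there is a real function $K^\psi\in L^2(\R^2)$ with Fourier transform $(\hat\psi-1)\hat q$. Plancherel's theorem gives
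\[
\kappa_0^2=\|K^\phi\|^2=\|K^{\check\phi}\|^2,\qquad\kappa_1^2=\tfrac12\|K^R+\check K^R\|^2 .
\]
Thus $\kappa_0,\kappa_1$ are finite. They are positive because $\hat\phi$ vanishes at infinity. Set $K^\psi_\e(s,y)=\e^{-3/2}K^\psi(s/\e^2,y/\e)$. Then $\|K^\psi_\e\|=\|K^\psi\|$, and the mass of $(K_\e^\psi)^2$ concentrates at the origin.

\begin{lemma}\label{l.local}
For fixed $k\ge1$, up to an error that tends to zero in $L^2(\R^{2k})$,
\begin{equation}\label{e.local}
\begin{aligned}
v_{k,\e}(w_1,\dots,w_k)={}&K^\phi_\e(w_1)F_{k-1}(w_2,\dots,w_k)\\
&+\sum_{j=1}^{k-1}K^R_\e(w_{j+1}-w_j)F_{k-1}(w_1,\dots,w_j,w_{j+2},\dots,w_k)\\
&+\int\mu(dy)\,K_\e^{\check\phi}\big((t,y)-w_k\big)F^y_{k-1}(w_1,\dots,w_{k-1}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We take $\mu=\delta_y$; all estimates will be uniform in $y$, and constants may depend on $k$. With $w_0=0$ and $w_{k+1}=(t,y)$, call
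\[
[J_0,\dots,J_k]=\prod_{j=0}^kJ_j(w_{j+1}-w_j)
\]
a chain with links $J_j$. For any $i$, the increments with $j\ne i$ can be used as coordinates, so
\begin{equation}\label{e.chain}
\|[J_0,\dots,J_k]\|\le\|J_i\|_{L^\infty}\prod_{j\ne i}\|J_j\| .
\end{equation}
Choose smooth functions $\chi_1,\chi_2$ of time with $\chi_1+\chi_2=1$ on $[0,t]$, such that $\chi_1$ vanishes on $[t/(k+2),\infty)$ and $\chi_2\in C_c^\infty(0,\infty)$. Let $S=\chi_1p$ and $L=\chi_2p$. Then $L$ is a Schwartz function, and as in \eqref{e.pz},
\begin{equation}\label{e.SL}
\|(\tau_z-1)S\|^2+\|(\tau_z-1)L\|+\|(\tau_z-1)L\|_{L^\infty}\le C(|z|\wedge1).
\end{equation}
A chain of at most $k+1$ links, all equal to $S$, vanishes, because the time increments must sum to $t$. So $F_k$ is the sum of all chains with links in $\{S,L\}$ that contain at least one $L$.

Let $z_1,\dots,z_k$ be independent random points with density $\phi_\e$. Put $z_0=z_{k+1}=0$ and $\Delta_j=z_{j+1}-z_j$. Then
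\[
\phi_\e^{\otimes k}*[J_0,\dots,J_k]=\mathbf E\,[\tau_{\Delta_0}J_0,\dots,\tau_{\Delta_k}J_k],
\]
where $\mathbf E$ averages over the $z_j$. Write $\tau_{\Delta_j}=1+(\tau_{\Delta_j}-1)$ and expand. Consider a term that has a difference on an $L$ link, or differences on at least two $S$ links. By \eqref{e.chain} and \eqref{e.SL}, its norm is at most $C\,\mathbf E[|z_1|\wedge1]$, which is $o(\e^{1/2})$ by \eqref{e.small}. The term without differences cancels against $F_k$. In each remaining term, a single link $J_j=S$ is replaced by $\psi_\e*S-S$, where $\psi_\e$ is the density of $\Delta_j$. Here $\psi=\phi$ for $j=0$, $\psi=R$ for $0<j<k$, and $\psi=\check\phi$ for $j=k$.

We next show that
\begin{equation}\label{e.blow}
\|\e^{-1/2}(\psi_\e*S-S)-K^\psi_\e\|\to0 .
\end{equation}
With $\lambda=i\omega+ib\eta+\eta^2/2$, we have $\hat S=\int_0^\infty\chi_1(s)e^{-\lambda s}ds$. Hence $|\hat S|\le C\min(1,|\lambda|^{-1})\le C|\hat q|$, and $\e^{-2}\hat S(\omega/\e^2,\eta/\e)\to\hat q(\omega,\eta)$ for $\eta\ne0$. After rescaling the frequencies, \eqref{e.blow} follows by dominated convergence, since $(\hat\psi-1)\hat q\in L^2$.

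By \eqref{e.chain} and \eqref{e.blow}, we may put $K^\psi_\e$ in position $j$. Now replace $w_{j+1}$ by $w_j$ in link $j+1$; if $j=k$, replace $w_k$ by $(t,y)$ in link $k-1$ instead. This translates that link by $\pm v$, where $v=w_{j+1}-w_j$. Fix $v$ and apply \eqref{e.chain} and \eqref{e.SL} to the $k$ links other than link $j$, one of which is $L$. The squared norm of the resulting error is at most $C\int K_\e^\psi(v)^2(|v|\wedge1)\,dv$, which tends to zero. Summing over the choices of these $k$ links reassembles $F_{k-1}$ and gives \eqref{e.local}.
\end{proof}

For $h\in L^2(\R^2)$, let $A_\e^h(w,w')=h(w)K^R_\e(w'-w)$, and define
\[
W_\e(h)=I_2(A^h_\e),\qquad\N_\e=I_1(K^\phi_\e),\qquad\N^y_\e=I_1\big(K_\e^{\check\phi}((t,y)-\cdot)\big).
\]
As in \cite{Hai,GHS}, the new noise comes from the fourth moment theorem. We use it in the following form \cite{NP,PT}. Suppose a vector of first and second order Wiener integrals has a convergent covariance matrix, and each symmetrized second order kernel tends to zero in operator norm. Then the vector converges in law to a centered Gaussian vector.

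The Hilbert--Schmidt norm of $A^h_\e$ is $\|h\|\|K^R\|$. If $h$ is bounded and $K^R$ is integrable, its operator norm is at most $\|h\|_{L^\infty}\|K^R_\e\|_{L^1}=O(\e^{3/2})$. By approximating $h$ and $K^R$ in $L^2$, we see that the operator norm always tends to zero. Moreover,
\begin{align*}
\E[W_\e(h)W_\e(h')]&=\|K^R\|^2\langle h,h'\rangle+\iint h(w)h'(w+v)K_\e^R(v)K^R_\e(-v)\,dv\,dw\\
&\longrightarrow\kappa_1^2\langle h,h'\rangle .
\end{align*}
The kernels of $\N_\e$ and the $\N^y_\e$ concentrate at distinct points. They are thus asymptotically orthogonal to each other and to every fixed function. We conclude that, in finite-dimensional distributions,
\begin{equation}\label{e.joint}
\big(\xi,W_\e,\N_\e,(\N^y_\e)_y\big)\Longrightarrow\big(\xi,\kappa_1\tilde\xi,\kappa_0\N',\kappa_0(\N^y)_y\big).
\end{equation}
Here $\tilde\xi$ is a white noise, $\N'$ and the $\N^y$ are standard Gaussian variables, and all components of the limit are independent.

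We now apply $I_k$ to \eqref{e.local}. Consider the first two lines, and suppose at first that $F_{k-1}$ is replaced by $h_1\otimes\dots\otimes h_{k-1}$. All contractions of a fixed $h_i$ with $K_\e^\phi$ or $A^{h_j}_\e$ tend to zero. By the product formula for multiple integrals, these two lines give, up to $o(1)$ in $L^2(\Omega)$,
\[
\N_\e\,I_{k-1}\Big(\bigotimes_ih_i\Big)+\sum_{j=1}^{k-1}W_\e(h_j)\,I_{k-2}\Big(\bigotimes_{i\ne j}h_i\Big).
\]
By \eqref{e.joint}, this converges in law to $\kappa_0\N'Y+\kappa_1\tilde\xi(DY)$, where $Y=I_{k-1}(\bigotimes_ih_i)$. The two lines of \eqref{e.local} and this limit are bounded linear functions of the kernel, uniformly in $\e$. By density, the same convergence holds with $Y=I_{k-1}(F_{k-1})$.

For any finite $\mu$, dominated convergence shows that the squared norm of the third line tends to $\kappa_0^2\sum_y\mu(\{y\})^2\|F^y_{k-1}\|^2$. So, up to an arbitrarily small error, only finitely many atoms contribute to that line. By the product formula, an atom at $y$ contributes $\mu(\{y\})\N_\e^yI_{k-1}(F^y_{k-1})+o(1)$.

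All these limits come from \eqref{e.joint}, so they hold jointly in $k$ and jointly with $\xi$. Summing over $k$, the rescaled error converges in law to
\[
\kappa_1\tilde\xi(D\U)+\kappa_0\N'\U+\kappa_0\sum_y\mu(\{y\})\,\N^y\,\U^{x-y}(t,x).
\]
Given $\xi$, this is a centered Gaussian variable with variance $\Sigma$. Convergence of moments follows from the uniform bounds of Theorem~\ref{t.main}(a).\qed

\appendix
\section{The KPZ equation}\label{s.kpz}

Here $\mu$ is nonnegative and nonzero, and constants may depend on it. We need negative moments that are uniform in $\phi$. The argument is the concentration method used for the SHE by Moreno Flores \cite{MF}.

\begin{lemma}\label{l.neg}
There is $\nu_0>0$ such that, for every $n\ge1$ and every $\phi$ with $\nu(\phi)\le\nu_0$,
\[
\|u\|_n+\|\U\|_n+\|u^{-1}\|_n+\|\U^{-1}\|_n\le C(n).
\]
\end{lemma}

\begin{proof}
The positive moments are bounded by Corollary~\ref{c.kernel} and hypercontractivity. Let $Y$ be $u$ or $\tilde u$. In both cases
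\[
Y=\int e^{\xi(\Psi)-\|\Psi\|^2/2}\,Q(dB)
\]
for a finite positive measure $Q$ on paths. By Corollary~\ref{c.kernel}, $\E[Y^2]+\E\|DY\|^2\le C$. Since $\E[Y]$ is $G_0$ or $F_0$, we also have $\E[Y]\ge C^{-1}$ if $\nu_0$ is small.

Let $(e_i)$ be an orthonormal basis of $L^2(\R^2)$. The conditional expectation of $Y$ given $\xi(e_1),\dots,\xi(e_m)$ is a function $f$ of these variables. It is a mixture of exponentials of affine functions, so it is smooth and $\log f$ is convex. Under the standard Gaussian measure on $\R^m$, we have $\E[f]\ge C^{-1}$ and $\E[f^2+|\nabla f|^2]\le C$.

By the Paley--Zygmund and Markov inequalities, there is a constant $K$, independent of $m$ and $\phi$, such that $O=\{f\ge1/K,\ |\nabla f|\le K\}$ has Gaussian measure at least $1/K$. Convexity gives
\[
\log f\ge-\log K-K^2\operatorname{dist}(\cdot,O).
\]
By Gaussian concentration, $\operatorname{dist}(\cdot,O)$ has sub-Gaussian tails with constants depending only on $K$. Thus $\E[f^{-n}]\le C(n)$. Letting $m\to\infty$, Fatou's lemma gives $\E[Y^{-n}]\le C(n)$.

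Finally, the bound for $\tilde u$ holds for any $|b|\le1$. Keep $b$ fixed and let the mollifier in $\tilde u$ tend to the Dirac mass. Then $\tilde u\to\U$ by \eqref{e.two}, and Fatou's lemma gives the bound for $\U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.kpz}]
We have
\[
\frac{|u-\U|}{u+\U}\le|\log u-\log\U|\le|u-\U|\,(u^{-1}+\U^{-1}).
\]
The upper bound follows from the right inequality, Theorem~\ref{t.main}(a), Lemma~\ref{l.neg} and H\"older's inequality. The left inequality and Theorem~\ref{t.main}(b) give
\[
C^{-1}\nu\le\|u-\U\|_1\le C\|\log u-\log\U\|_2 .
\]
Interpolation with the upper bound in $L^4$ extends this to all $n\ge1$. In the setting of Theorem~\ref{t.clt}, $u/\U\to1$ in probability. So $\log u-\log\U$ equals $(u-\U)/\U$ times a factor tending to $1$ in probability. The limit law follows from Theorem~\ref{t.clt}, and convergence of moments from the upper bound.
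\end{proof}

\end{document}
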